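# Replicon and Metastate Exponents in Finite Dimensional Ising Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low temperature phase of a short-range spin glass is often described by the replicon exponent $\theta(0)$ and the metastate exponent $\zeta$. Read's relation $\zeta=D-\theta(0)$ has so far rested on replica computations and simulations. We prove one half of it. In the Gaussian Edwards-Anderson model with an arbitrarily weak stabilizing term, the correlation function at fixed overlap is never smaller than the metastate correlation function. This holds in every dimension, at every positive temperature and at every distance, and it gives $\zeta\le D-\theta(0)$. We also compute the metastate correlation for $N\to\infty$ spins per site, degree by degree in the couplings. The resulting series has a $1/k^4$ singularity throughout the glassy phase, and it bounds both correlation functions from below. The opposite inequalities remain open.

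## 1. Introduction

Whether a spin glass in finite dimensions has many equilibrium states is still unsettled. Two correlation functions are used to address this question. The first, $C_4(r|q)$, compares two replicas of one sample at a given overlap $q$. The second, $C_\rho(r)$, compares two samples that differ only far away. Replica symmetry breaking (RSB) predicts
$$C_4(r|0)\sim r^{-\theta(0)},\qquad C_\rho(r)\sim r^{-(D-\zeta)} .$$

The review by Ruiz-Lorenzo [1] collects the three dimensional estimates $\theta(0)=0.377(14)$ and $\zeta=2.3(3)$. It presents them as support for Read's conjecture $\zeta=D-\theta(0)$ [2]. The mean-field value $\zeta=4$ comes from a replica computation [2,3].

Our goal is to replace part of this evidence by proofs. We obtain two results:

- $C_4(r|q)\ge C_\rho(r)$, and hence $\zeta\le D-\theta(0)$ (Theorem 1).
- With $N\to\infty$ spins per site, $NC_\rho$ is at least an explicit series which decays as $r^{4-D}$ for $D>4$ and diverges for $D\le4$ (Theorem 2).

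Both results fall short of the full predictions. They are one-sided. The first uses a stabilizing term, and the second takes $N\to\infty$ before the distance grows. Neither proves that a spin glass phase exists in $D=3$.

We define the model and discuss earlier work in Sec. 2. The main tool is given in Sec. 3.1, and Theorem 1 is proved in Sec. 3.2. Sections 3.3–3.6 are devoted to Theorem 2. After the conclusions, two appendices contain the computations with the Parisi solution.

## 2. A brief tour of the two exponents

We work on the torus $(\mathbb Z/L\mathbb Z)^D$, of volume $V=L^D$. Each site carries $N$ Ising spins $s_u$, with $u=(x_u,i)$ and $1\le i\le N$. The Hamiltonian is
$$\mathcal H=-\sum_{\{u,v\}}\sqrt{\frac{p(x_u-x_v)}{N}}\;g_{uv}\,s_us_v , \tag{1}$$
where the $g_{uv}$ are independent standard Gaussian variables. The kernel $p$ is a probability on $\mathbb Z^D$. It has finite support, has the symmetries of the lattice, and is positive on nearest neighbors. For $N=1$ and nearest-neighbor $p$, Eq. (1) is the Edwards-Anderson model.

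We write $\langle\cdots\rangle$ for the thermal average at inverse temperature $\beta<\infty$. The symbols $\mathbb E$ and $\mathbb P$ refer to the disorder and the replicas jointly. The model is invariant under the gauge transformations $s_u\to\eta_us_u$, $g_{uv}\to\eta_u\eta_vg_{uv}$, with $\eta_u=\pm1$.

**The metastate correlation.** Following Aizenman and Wehr [4], we fix the couplings inside a box $\Lambda_R$ and average over all the others:
$$M_{R,L}(g)=\mathbb E\big[\langle s_us_v\rangle\,\big|\,\text{couplings inside }\Lambda_R\big],\qquad C_{R,L}(u,v)=\mathbb E\,M_{R,L}^2 .$$
These functions are bounded by $1$, and their partial derivatives are bounded by $\beta$. Hence there is a sequence of sizes along which $M_{R,L}\to M_R$ locally uniformly, for all $R,u,v$. Limits in $L$ are taken along any such sequence. Since $M_R$ is a martingale in $R$, the limit
$$C_\rho(u,v)=\lim_{R\to\infty}\mathbb E\,M_R^2 \tag{2}$$
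is increasing. This is the metastate correlation function of Refs. [1,2,5].

**The conditional correlation.** For two replicas $s,s'$ we define
$$O_{uv}=\frac1V\sum_z s_{u+z}s_{v+z}\,s'_{u+z}s'_{v+z},\qquad C_4(u,v|\mathcal A)=\mathbb E[\,O_{uv}\mid\mathcal A\,].$$
To obtain $C_4(r|q)$, let $\mathcal A$ be the event that the total overlap is within $\epsilon$ of $q$. Then take $L\to\infty$, followed by $\epsilon\to0$. Here $q$ must belong to the support of the limiting overlap distribution $P(q)$.

**The stabilizing term.** When we study $C_4$, we impose stochastic stability by a perturbation, as in Ref. [6]. Enumerate the pairs of spins as $(u_j,v_j)$, $j\ge1$. We add to $-\beta\mathcal H$ independent centered Gaussian processes with covariances
$$\Delta_L\,2^{-j-m}\,(O_{u_jv_j})^m,\qquad j,m\ge1 . \tag{3}$$
We require only that $\Delta_L\to\infty$ and $\Delta_L/V\to0$, so the total variance may grow as slowly as we like. The function $C_\rho$ always refers to the model *without* this term.

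The closest earlier work is the following.

- Read [2] identified $C_\rho$ with the zero-overlap propagator of De Dominicis, Kondor and Temesvári [3], within replica field theory.
- Rigorous results on metastates are reviewed in Ref. [7]. We know of none that relates $\theta(0)$ to $\zeta$.
- Franz and Toninelli [8] studied local overlaps in the Kac limit, and we follow their free energy comparison in Sec. 3.4. Aronow, Lopatto, Marinari and Parisi [9] identified the local overlap law as $D\to\infty$. These works concern overlaps of order one, whereas Theorem 2 concerns a correlation of order $1/N$.
- The log-concavity of the disorder given a replica, which we use in Sec. 3.1, appears in Refs. [9,10].
- Chatterjee [11] introduced Hermite expansions of Edwards-Anderson correlations. The dominance of paths and cycles at high temperature goes back to Aizenman, Lebowitz and Ruelle [12].

## 3. Some theoretical results

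We use two standard facts [13, Chaps. 1 and 2]. Let $(Q_{ab})$ be a bounded, positive semidefinite random array whose law is invariant under permutations of the replicas. Suppose that it satisfies the Ghirlanda-Guerra identities
$$n\,\mathbb E[f\,\psi(Q_{1,n+1})]=\mathbb E f\;\mathbb E\psi(Q_{12})+\sum_{a=2}^n\mathbb E[f\,\psi(Q_{1a})] \tag{4}$$
for all continuous $\psi$ and all continuous functions $f$ of the overlaps of $n$ replicas. Then:

- **(F1)** $Q_{12}\ge0$ almost surely. This is Talagrand's positivity principle.
- **(F2)** The off-diagonal array is that of the Ruelle cascade determined by the law $\mu$ of $Q_{12}$. Its law depends continuously on $\mu$.

### 3.1. The couplings seen from a replica

We call *Gaussian term* a finite sum $\sum_I b_Ig_Is_I$. Here $s_I$ is the product of the spins in a set $I$, and the $g_I$ are independent standard Gaussian variables. Its variance is $\sum_Ib_I^2$.

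Any convergent power series with nonnegative coefficients in a spin or pair overlap is the covariance of such a term. An infinite family such as (3) causes no difficulty, since all members but finitely many can be merged into a single term.

**Lemma 1.** *Let $-\beta\mathcal H$ be a sum of independent Gaussian terms. Let $s$ be a replica, and put $K_I=g_Is_I$.*

*(a) For every locally Lipschitz function $\varphi$, we have $\operatorname{Var}\varphi(K)\le\mathbb E|\nabla\varphi(K)|^2$.*

*(b) Add an independent Gaussian term of variance $\Delta$, and let $K'$ denote the same variables in the new model. Then $K$ and $K'$ can be coupled so that $\mathbb E|K-K'|^2\le2\Delta$.*

*(c) Suppose one of the terms has covariance $\Delta\,w(s,s')$, with $w(s,s)=1$. Then, for every function $f$ of $n$ replicas with $|f|\le1$,*
$$\Big|\,n\,\mathbb E[fw_{1,n+1}]-\mathbb Ef\;\mathbb Ew_{12}-\sum_{a=2}^n\mathbb E[fw_{1a}]\,\Big|\le\Delta^{-1/2}.$$

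*Proof.* The partition function is gauge invariant, so $Z(g)=Z(K)$. The density of $K$ is therefore proportional to
$$\exp\Big(-\tfrac12|K|^2+\sum_Ib_IK_I-\log Z(K)\Big).$$
Since $\log Z$ is convex, this law is more log-concave than the standard Gaussian. Part (a) is then the Brascamp-Lieb inequality [14].

For (b), let $X$ be the added term and $\langle\cdots\rangle'$ the new thermal average. The relative entropy of the new Gibbs measure with respect to the old one is $\langle X\rangle'-\log\langle e^X\rangle$. Gaussian integration by parts gives $\mathbb E\langle X\rangle'\le\Delta$, and Jensen's inequality gives $\mathbb E\log\langle e^X\rangle\ge0$.

By data processing, the law of $K'$ has relative entropy at most $\Delta$ with respect to the law of $K$. Talagrand's transport inequality for strongly log-concave laws [15] bounds the squared Wasserstein distance by twice this entropy.

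For (c), let $X$ be the term in question. The value $X(s^1)$ is linear in $K$, so its variance is at most $\Delta$ by (a). Integration by parts gives
$$\mathbb E[fX(s^1)]=\Delta\,\mathbb E\Big[f\Big(1+\sum_{a=2}^nw_{1a}-nw_{1,n+1}\Big)\Big],\qquad \mathbb EX(s^1)=\Delta(1-\mathbb Ew_{12}).$$
The claim follows from $|\operatorname{Cov}(f,X(s^1))|\le\sqrt\Delta$. ∎

### 3.2. The replicon exponent bounds the metastate exponent

**Theorem 1.** *Let $D$, $N$ and $\beta<\infty$ be arbitrary, and include the term (3). For all $u\ne v$ and $\delta>0$,*
$$\lim_{L\to\infty}\mathbb P\big(O_{uv}<C_\rho(u,v)-\delta\big)=0 . \tag{5}$$
*Consequently, for any events $\mathcal A_L$ with $\liminf\mathbb P(\mathcal A_L)>0$,*
$$\liminf_{L\to\infty}C_4(u,v|\mathcal A_L)\ge C_\rho(u,v). \tag{6}$$

The idea is to center the pair variables at their metastate average, and to apply the positivity principle to the centered overlap.

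*Proof.* Fix $R$ such that $x_u,x_v\in\Lambda_R$, and put $m_R=\mathbb EM_R^2$. Let $\tau_z$ denote translation of the couplings. Define two vectors in $\mathbb R^V$:
$$a_z(s)=s_{u+z}s_{v+z},\qquad c_z=M_R(\tau_zg).$$
The $c_z$ are bounded and have a finite range of dependence. Hence $|c|^2/V\to m_R$ in probability.

Next we show that every typical replica has the same projection on $c$. A gauge transformation multiplies $M_R$ by $\eta_u\eta_v$, so
$$\frac{a(s)\cdot c}{V}=\frac1V\sum_zM_R(\tau_zK)=:\varphi(K).$$
Each coupling enters at most $|\Lambda_R|$ terms of this sum. Thus $|\nabla\varphi|\le CV^{-1/2}$, with $C$ independent of $L$, and Lemma 1(a) gives $\operatorname{Var}\varphi\le C^2/V$.

Without the stabilizing term, the mean of $\varphi$ is
$$\mathbb E[\langle s_us_v\rangle M_R]=\mathbb E[M_{R,L}M_R]\longrightarrow m_R .$$
By Lemma 1(b), the stabilizing term changes this mean by at most $C\sqrt{2\Delta_L/V}$, which tends to zero. Therefore $a(s)\cdot c/V\to m_R$ in probability.

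It follows that, for any two replicas $s^\ell$ and $s^{\ell'}$, equal or not,
$$\frac1V\big(a(s^\ell)-c\big)\cdot\big(a(s^{\ell'})-c\big)=O_{uv}^{\ell\ell'}-m_R+o(1) \tag{7}$$
in probability. The left side is a Gram array. So every limit in law of the array $(O^{\ell\ell'}_{uv}-m_R)$ is positive semidefinite.

Now apply Lemma 1(c) to the terms (3) that belong to the pair $(u,v)$. Every limit of $(O_{uv}^{\ell\ell'})$ then satisfies (4) for monomials $\psi$, and hence for all continuous $\psi$. These identities are preserved when a constant is subtracted from the array.

By (F1), $O_{uv}^{12}\ge m_R$ almost surely in every limit. Letting $R\to\infty$ and using (2) proves (5). Since $|O_{uv}|\le1$, Eq. (6) follows. ∎

In particular, a bound $C_4(r|0)\le Ar^{-\theta(0)}$ implies $C_\rho(r)\le Ar^{-\theta(0)}$, with the same amplitude. Thus
$$\zeta\le D-\theta(0). \tag{8}$$

An algebraic decay in the zero-overlap sector therefore forces $\zeta<D$, which is the criterion for a disperse metastate used in Ref. [1]. If the value of $\theta(0)$ quoted there applies to our model, then $\zeta\le2.623(14)$. The direct estimate $2.3(3)$ of Ref. [5] satisfies this bound.

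The stabilizing term was needed only to obtain (4) for $O_{uv}$. The theorem holds without it whenever these identities do.

### 3.3. The mean-field limit of the metastate

We now remove the stabilizing term and let $N$ grow. We assume that $\widetilde p(k)\ge p_*>0$ for all $k$. An example is $p(0)=3/4$, with weight $1/(8D)$ on each neighbor.

Let $\beta>1$, and let $\mu$ be the Parisi measure of the Sherrington-Kirkpatrick model. We put
$$\lambda(q)=\int_q^1\mu([0,t])\,dt,\qquad c_r=(r+1)\int_0^1\big(\beta\lambda(q)\big)^r\,dq . \tag{9}$$

We expand $M_{R,L}$ in Hermite polynomials. These are indexed by multigraphs $S$ of bonds inside $\Lambda_R$, through $\mathrm{He}_S(g)=\prod_b\mathrm{He}_{S_b}(g_b)$. With $S!=\prod_bS_b!$, Parseval's identity reads
$$C_{R,L}=\sum_{r\ge1}C^{(r)}_{R,L},\qquad C^{(r)}_{R,L}=\sum_{|S|=r}\frac{\widehat M(S)^2}{S!},\qquad \widehat M(S)=\mathbb E[\langle s_us_v\rangle\mathrm{He}_S(g)].$$
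By gauge invariance, $\widehat M(S)$ vanishes unless the vertices of odd degree in $S$ are exactly $u$ and $v$. In that case $\widehat M(S)=\mathbb E\,\mathrm{He}_S(K)$.

**Theorem 2.** *Let $u\neq v$ lie at sites $x,y\in\Lambda_R$.*

*(i) For every $r\ge1$, and uniformly in $L\ge L_0(R)$,*
$$\lim_{N\to\infty}N\,C^{(r)}_{R,L}(u,v)=c_r^2\,p_R^{(r)}(x,y).$$
*Here $p_R^{(r)}(x,y)$ is the probability that the walk with step law $p$ goes from $x$ to $y$ in $r$ steps without leaving $\Lambda_R$.*

*(ii) We have*
$$\liminf_{N\to\infty}N\,C_\rho(u,v)\ \ge\ G(x-y):=\sum_{r\ge1}c_r^2\,p^{*r}(x-y).$$
*By Theorem 1, the same bound holds for $C_4(u,v|q)$.*

*(iii) The density $P_0$ of $\mu$ at the origin is positive, and $c_r^2\sim\pi r/(2\beta P_0)$. If $D\le4$, then $G=\infty$. If $D>4$ and $\sigma_p^2=\sum_xp(x)x_1^2$, then*
$$G(x)\sim\frac{\pi\,\Gamma(D/2-2)}{8\,\pi^{D/2}\,\beta P_0\,\sigma_p^4}\;|x|^{4-D},\qquad |x|\to\infty. \tag{10}$$

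Below, constants may depend on $r,R,\beta,p$, but not on $N$, $L$ or $\varepsilon$. Limits are taken along an arbitrary sequence $(N,L_N)$, which gives the uniformity in $L$.

### 3.4. Local overlaps at large $N$

Let $q_x=N^{-1}\sum_is_{x,i}s'_{x,i}$ be the overlap at the site $x$. We temporarily add independent Gaussian terms with covariances $N\varepsilon_m^2q_x^m$, for every $x$ and every $m\ge1$, where $\varepsilon_m=\varepsilon2^{-m}$. Up to a constant, the covariance of $-\beta\mathcal H$ becomes $N\,\Xi$, with
$$\Xi(q)=\frac{\beta^2}2\sum_{x,y}p(x-y)q_xq_y+\sum_x\sum_m\varepsilon_m^2q_x^m .$$
The corresponding one-site function is $\xi(t)=\beta^2t^2/2+\sum_m\varepsilon_m^2t^m$.

For small $\varepsilon$, the function $\Xi$ is convex on $[-1,1]^V$, because $\widetilde p\ge p_*$. It stays convex under small changes of $\beta$ or of any one $\varepsilon_m$.

Let $\mathcal P$ be the Parisi value for $\xi$. Its minimizer $\mu_\varepsilon$ is unique [16]. We first show that
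$$\frac1{NV}\,\mathbb E\log Z\longrightarrow\mathcal P . \tag{11}$$

- *Lower bound.* We have $\sum p(x-y)q_xq_y\le\sum q_x^2$, with equality when $s=s'$. By Gaussian interpolation, the left side of (11) is at least its value for an isolated site with covariance $N\xi$. That value tends to $\mathcal P$ by the Parisi formula [13, Chap. 3].
- *Upper bound.* Use Guerra's interpolation [17], with cascade fields of covariance $\xi'(t)$ at all sites. Its remainder is a negative multiple of the average of $\Xi(q)-\Xi(t\mathbf 1)-\nabla\Xi(t\mathbf 1)\cdot(q-t\mathbf 1)$. This expression is nonnegative by convexity.

The value $\mathcal P$ is differentiable in each amplitude [13, Chap. 3], with
$$\frac{\partial\mathcal P}{\partial\varepsilon_m}=\varepsilon_m\Big(1-\int t^md\mu_\varepsilon\Big),\qquad \frac{\partial\mathcal P}{\partial\beta}=\frac\beta2\Big(1-\int t^2d\mu_\varepsilon\Big).$$
The left side of (11) is convex in these amplitudes, so its derivatives converge too. Integration by parts then gives
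$$\mathbb E\,q_x^m\to\int t^md\mu_\varepsilon,\qquad \sum_yp(x-y)\,\mathbb E\,q_xq_y\to\int t^2d\mu_\varepsilon .$$

Comparing the second limit with the case $m=2$ of the first, we get $\mathbb E(q_x-q_y)^2\to0$ for neighboring sites. The same then holds for any two sites of $\Lambda_R$.

Finally, Lemma 1(c) gives the identities (4) for $q_x$ in the limit. By (F2), **the overlap arrays at all sites of $\Lambda_R$ converge jointly to one array $Q$, the Ruelle cascade of $\mu_\varepsilon$.**

Moreover, $\mu_\varepsilon\to\mu$ as $\varepsilon\to0$. Indeed, the Parisi functional is continuous in $\xi$ and in the measure, and its minimizer is unique.

### 3.5. The contribution of a path

Let $\gamma=(z_0=u,z_1,\dots,z_r=v)$ be a path through distinct spins, at sites $x_0,\dots,x_r$. Put $p(\gamma)=\prod_jp(x_{j-1}-x_j)$. We will show that
$$N^{r/2}\,\widehat M(\gamma)\longrightarrow c_r\sqrt{p(\gamma)} . \tag{12}$$

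**With the auxiliary terms.** Integrating by parts once on each bond of $\gamma$ gives
$$N^{r/2}\widehat M(\gamma)=\beta^r\sqrt{p(\gamma)}\;\mathbb E\,\kappa .$$
Here $\kappa$ is the joint thermal cumulant of the $k=r+1$ variables $s_{z_{j-1}}s_{z_j}$, with $j$ taken modulo $k$.

Expand $\kappa$ over the partitions $\Pi$ of these $k$ variables, using one replica for each block. Let $\ell_j$ be the replica of the $j$-th variable. The term of $\Pi$ involves the average of $\prod_js_{z_j}^{\ell_j}s_{z_j}^{\ell_{j+1}}$.

The spins of a site are exchangeable, so this average equals $\mathbb E\prod_jq_{x_j}^{\ell_j\ell_{j+1}}+O(1/N)$. By Sec. 3.4, $\mathbb E\kappa$ converges to
$$t_k(\mu_\varepsilon):=\sum_\Pi(-1)^{|\Pi|-1}(|\Pi|-1)!\;\mathbb E\prod_jQ_{\ell_j\ell_{j+1}},\qquad Q_{\ell\ell}=1. \tag{13}$$
Appendix A shows that $t_k(\mu)=k\int_0^1\lambda^{k-1}dq$. Hence $\beta^rt_{r+1}(\mu_\varepsilon)\to c_r$ as $\varepsilon\to0$.

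**Removing the auxiliary terms.** Choose disjoint classes $B_0,\dots,B_r\subset\{1,\dots,N\}$, each of size $n=\lfloor N/(r+1)\rfloor$. Let $K^{(j)}$ be the $n\times n$ matrix of the variables $K_{zz'}$ with $z\in\{x_{j-1}\}\times B_{j-1}$ and $z'\in\{x_j\}\times B_j$. Define
$$Y(K)=N^{r/2}\,n^{-r-1}\;\mathbf 1^{\mathsf T}K^{(1)}\cdots K^{(r)}\mathbf 1 . \tag{14}$$
By exchangeability, $\mathbb EY=N^{r/2}\widehat M(\gamma)$, with or without the auxiliary terms.

Each $K^{(j)}$ is a standard Gaussian matrix with some rows and columns changed in sign. So all moments of $\|K^{(j)}\|/\sqrt N$ are bounded. Telescoping the product in (14) gives
$$|Y(K)-Y(K')|\le\frac{C}{\sqrt N}\,T^{\,r-1}\sum_j\|K^{(j)}-K'^{(j)}\|_F , \tag{15}$$
where $T$ is the largest of the numbers $\|K^{(j)}\|/\sqrt N$ and $\|K'^{(j)}\|/\sqrt N$, and $\|\cdot\|_F$ is the Frobenius norm.

The auxiliary terms have total variance at most $\varepsilon^2NV$. Lemma 1(b) therefore couples the two models with $\mathbb E|K-K'|^2\le2\varepsilon^2NV$. The $r$ blocks and their $V$ translates are pairwise disjoint, so for some translate
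$$\sum_j\mathbb E\|K^{(j)}-K'^{(j)}\|_F^2\le2\varepsilon^2N .$$

Both models are translation invariant. By (15) and the Cauchy-Schwarz inequality, the two values of $\mathbb EY$ differ by at most $C\varepsilon$. Letting $N\to\infty$ and then $\varepsilon\to0$ proves (12).

The estimate (15) also bounds the gradient of $Y$. Together with Lemma 1(a), it gives
$$\operatorname{Var}Y\le C/N . \tag{16}$$

### 3.6. Summing over graphs

We can now prove Theorem 2. Let $S$ have $r$ bonds, with $u$ and $v$ as its only vertices of odd degree. Integration by parts gives $|\widehat M(S)|\le CN^{-r/2}$.

Every other vertex of $S$ has degree at least two, so there are at most $r-1$ of them. Equality holds only if $S$ is a path from $u$ to $v$ together with vertex-disjoint cycles. A double bond counts as a cycle. There are thus three cases.

**Graphs with at most $r-2$ other vertices.** There are $O(N^{r-2})$ of them. They contribute $O(N^{-2})$ to $C^{(r)}_{R,L}$.

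**A path together with a nonempty union $S'$ of cycles.** Say $S'$ has $r'$ bonds, and hence $r'$ vertices. Give the $r+1$ vertices of $S$ disjoint classes of size $n$. Averaging over the labels within these classes yields
$$N^{r/2}\widehat M(S)=\mathbb E[YZ],\qquad Z=N^{r'/2}n^{-r'}\sum_{\rm labels}\mathrm{He}_{S'}(K),$$
where $Y$ is the statistic (14) for the path.

All degrees in $S'$ are even, so $\mathrm{He}_{S'}(K)=\mathrm{He}_{S'}(g)$. Orthogonality of the Hermite polynomials gives $\mathbb EZ=0$ and $\mathbb EZ^2\le C$. By (16), $|\mathbb E[YZ]|\le CN^{-1/2}$. There are $O(N^{r-1})$ such graphs, so they also contribute $O(N^{-2})$.

**Paths.** Each sequence of sites carries $N^{r-1}(1+o(1))$ paths. By (12), they contribute $N^{-1}\big(c_r^2\,p_R^{(r)}(x,y)+o(1)\big)$.

This proves (i).

For (ii), note that $C_\rho\ge\lim_LC_{R,L}$ and that every $C^{(r)}_{R,L}$ is nonnegative. Keep finitely many degrees and apply (i). Then let the number of degrees and $R$ tend to infinity.

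For (iii), Appendix B shows that $\beta\lambda(0)=1$ and $P_0>0$. Hence $\beta\lambda(q)=1-\beta P_0q^2/2+O(q^3)$, and this function is strictly decreasing. Laplace's method in (9) gives $c_r^2\sim\pi r/(2\beta P_0)$.

By the local central limit theorem, $p^{*r}(x)$ is of order $r^{-D/2}$ for fixed $x$. So $G$ diverges exactly when $D\le4$. For $D>4$, the same theorem and the Gaussian upper bound on $p^{*r}$ give
$$G(x)\sim\frac{\pi}{2\beta P_0}\int_0^\infty\frac{r\;e^{-|x|^2/(2\sigma_p^2r)}}{(2\pi\sigma_p^2r)^{D/2}}\,dr ,$$
which is (10). ∎

In momentum space, the series has the double pole of the zero-overlap replicon:
$$\widetilde G(k)=\sum_rc_r^2\,\widetilde p(k)^r\sim\frac{2\pi}{\beta P_0\,\sigma_p^4}\,\frac1{k^4},\qquad k\to0 .$$

## 4. Conclusions

We have proved that the correlation function at fixed overlap dominates the metastate correlation function, in the stabilized Gaussian Edwards-Anderson model in any dimension. This establishes the half $\zeta\le D-\theta(0)$ of Read's conjecture.

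We have also derived the $1/k^4$ law for the Aizenman-Wehr construction without analytic continuation in the number of replicas. It is exact at each degree in the couplings, and it is a lower bound for the full correlation. Its amplitude is fixed by the density of the Parisi measure at zero overlap. For $D\le4$, neither $C_\rho$ nor $C_4$ can be of order $1/N$.

We have not proved the reverse inequality $\zeta\ge D-\theta(0)$. By Eq. (7), the difference $C_4-C_\rho$ is the conditional mean of a centered overlap, and Theorem 1 shows that this overlap is nonnegative. The two functions coincide if and only if it vanishes in the sector $q=0$. It also remains open to remove the stabilizing term, and to control the large distance behavior at fixed $N$.

## Appendix A. Cyclic cumulants of a Ruelle cascade

We show that the quantity (13) is
$$t_k(\mu)=k\int_0^1\lambda(q)^{k-1}dq,\qquad k\ge2,$$
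for every probability measure $\mu$ on $[0,1]$. In replica language this is $\lim_{n\to0}n^{-1}\operatorname{Tr}Q^k$, a trace familiar from spherical models [18].

Both sides are continuous in $\mu$. We may therefore assume that $\mu$ has finite support, with largest point $q_*<1$.

On the cascade, take a Gaussian field whose covariance is the overlap. Add to it an independent thermal Gaussian variable of variance $1-q_*$. Let $\phi_1,\dots,\phi_k$ be independent copies of the result, so that $\mathbb E[\phi_j^\ell\phi_j^{\ell'}\mid Q]=Q_{\ell\ell'}$ for all replicas, including $\ell=\ell'$.

For small $\alpha_1,\dots,\alpha_k$, with indices modulo $k$, define
$$\Psi=\mathbb E\log\Big\langle\exp\sum_j\alpha_j\phi_{j-1}\phi_j\Big\rangle=\mathbb E\log\Big\langle\exp\tfrac12\phi^{\mathsf T}A\phi\Big\rangle,$$
where $A$ is symmetric. By the partition formula for cumulants, $t_k(\mu)$ is the coefficient of $\alpha_1\cdots\alpha_k$ in $\Psi$. For small $A$, the Gaussian tails justify differentiation under the average.

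The law of $\phi$ is rotation invariant, so we may diagonalize $A$. The cascade recursion [13, Chap. 2] is additive over independent fields. Thus $\Psi$ is a sum over the eigenvalues $a$ of $A$. The contribution of $a$ is $\Phi(0,0)$, where
$$\partial_q\Phi+\tfrac12\big(\Phi_{hh}+\mu([0,q])\,\Phi_h^2\big)=0,\qquad\Phi(1,h)=\tfrac12ah^2 .$$
The solution is
$$\Phi(q,h)=\tfrac12b(q)h^2+\tfrac12\int_q^1b(t)\,dt,\qquad b(q)=\frac{a}{1-a\lambda(q)} .$$
Expanding in $a$ and summing over the eigenvalues, we find
$$\Psi=\frac12\sum_{m\ge1}\operatorname{Tr}A^m\int_0^1\lambda^{m-1}dq .$$
The monomial $\alpha_1\cdots\alpha_k$ occurs only in $\operatorname{Tr}A^k$, and its coefficient there is $2k$. This proves the formula.

## Appendix B. The Parisi measure near zero overlap

Let $\beta>1$ and $\mathsf x(q)=\mu([0,q])$. Let $\Phi$ solve the Parisi equation
$$\partial_q\Phi+\tfrac{\beta^2}2\big(\Phi_{hh}+\mathsf x\,\Phi_h^2\big)=0,\qquad\Phi(1,h)=\log\cosh h .$$
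Let $dX=\beta^2\mathsf x\,\Phi_h\,dq+\beta\,dW$, with $X_0=0$, and put $F(q)=\mathbb E\,\Phi_h(q,X_q)^2$.

We use the following facts from Lopatto's paper [19], where all derivatives are evaluated at $(q,X_q)$.

- The support of $\mu$ is an interval $[0,q_\beta]$ with $q_\beta>0$. The measure consists of an atom at $q_\beta$ and a density which is smooth on $[0,q_\beta]$.
- The positive-order derivatives of $\Phi$ in $h$ are bounded and continuous.
- $F(q)=q$ on the support, and $F'=\beta^2\,\mathbb E\Phi_{hh}^2$.
- $\mathsf x(q)=\mathbb E\Phi_{hhh}^2\big/\big(2\,\mathbb E\Phi_{hh}^3\big)$ for $q<q_\beta$.

**Marginality.** Since $F'(0)=1$, we have $\Phi_{hh}(0,0)=1/\beta$. By Itô's formula, $\Phi_{hh}(q,X_q)$ has drift $-\beta^2\mathsf x\,\Phi_{hh}^2$. At $q=1$ it equals $1-\Phi_h^2$. Therefore
$$\Phi_{hh}(0,0)=1-F(1)+\int_0^1\mathsf x\,F'\,dq=1-\int F\,d\mu=1-\int q\,d\mu=\lambda(0).$$
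This proves $\beta\lambda(0)=1$.

**Positivity of the density.** The function $\Phi_{hhh}$ is odd in $h$, and $\mathbb EX_q^2=\beta^2q+o(q)$. The formula for $\mathsf x$ then gives
$$P_0=\lim_{q\to0}\frac{\mathsf x(q)}q=\tfrac12\,\beta^5\,\Phi_{hhhh}(0,0)^2 .$$
The function $w=-\Phi_{hhh}$ solves
$$\partial_qw+\tfrac{\beta^2}2\big(w_{hh}+2\mathsf x\,\Phi_hw_h+6\mathsf x\,\Phi_{hh}w\big)=0 .$$
It vanishes at $h=0$, and $w(1,h)=2\tanh h/\cosh^2h>0$ for $h>0$.

The coefficients are bounded, and they are continuous on each side of $q_\beta$. The maximum principle, applied on these two intervals in turn, gives $w>0$ for $h>0$. Hopf's boundary lemma then gives $w_h(0,0)>0$. Hence $P_0>0$.
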